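\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[An isolated exponent for Hankel determinants]
{An isolated exponent for Hankel determinants and $\alpha$-determinantal sine processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be the determinant on the cone of positive definite Hankel matrices of size at least $19$. We prove that $2/3$ is an isolated point of the set of exponents $\beta$ for which $D^{-\beta}$ is completely monotone. Positivity is thus lost when $\beta$ is increased from $2/3$, although the Riesz measure at $2/3$ has an almost everywhere positive density on the dual cone. The proof rests on an expansion of the Riesz kernel in Virasoro blocks which is uniform in the exponent.

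As a consequence, the $\alpha$-determinantal point process with the sine kernel exists for $\alpha=3/2$, but for no other $\alpha$ close to $3/2$. In particular, its existence for one value of $\alpha\in(1,2)$ does not imply its existence for the smaller ones.
\end{abstract}

\maketitle

\section{Introduction}

Consider the space $\mathcal P$ of real polynomials $Q(x)=\sum_i q_ix^i$ of degree at most $2d$, and for $H\in\mathcal P^*$ the Hankel determinant
\[ D_d(H)=\det\bigl(H(x^{i+j})\bigr)_{0\le i,j\le d}.\]
On the cone where this matrix is positive definite we have
\[ D_d(H)^{-\beta}=\langle R_\beta,\,e^{-H(\,\cdot\,)}\rangle \]
with a Riesz distribution $R_\beta$ which is supported by the nonnegative polynomials, see \cite{Ga}. The function $D_d^{-\beta}$ is completely monotone exactly if $\beta$ belongs to
\[ W_d=\{\beta\ge 0:\ R_\beta \text{ is a positive measure}\}.\]
Gaussian integration shows that $W_d$ contains all $k/2$ with $k\in\mathbb Z_+$.

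The problem of describing such sets of exponents was posed by Scott and Sokal \cite{SS}; Hankel determinants appear in this context in \cite{MSUZ}. Wei \cite{W} recently showed for all hyperbolic polynomials that sufficiently large exponents are admissible. The model for the small exponents is Gindikin's theorem on symmetric cones \cite{Gi}, \cite{FK}. There the isolated exponents belong to singular measures on the boundary of the cone, and once the Riesz measure is absolutely continuous, all larger exponents are admissible. For example, if $d=1$ and $\beta>1/2$, then $R_\beta$ is a positive multiple of $(4q_0q_2-q_1^2)^{\beta-3/2}$, and $W_1=\{0\}\cup[1/2,\infty)$.

We shall prove that this picture breaks down for larger Hankel matrices.

\begin{theorem}\label{main}
\begin{enumerate}
\item[\rm(1)] For each $d\geq 1$, $R_{2/3}$ is a locally integrable function which is positive almost everywhere on the cone of nonnegative polynomials.
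\item[\rm(2)] There is $\delta>0$ such that for all $d\ge18$,
\[ W_d\cap\bigl(\tfrac23-\delta,\tfrac23+\delta\bigr)=\bigl\{\tfrac23\bigr\}.\]
\end{enumerate}
\end{theorem}

The main point is the gap to the right of $2/3$. It also has a probabilistic meaning. A point process on $\mathbb R$ is called $\alpha$-determinantal with kernel $K$ if its correlation functions are
\[ {\det}_\alpha\bigl(K(x_i,x_j)\bigr)=\sum_{\sigma\in S_n}\alpha^{n-\mathrm{cyc}(\sigma)}\prod_{i=1}^nK(x_i,x_{\sigma(i)}),\]
see \cite{V}, \cite{ST}. Shirai and Takahashi conjectured that $\det_\alpha$ is nonnegative on real positive semidefinite matrices for all $\alpha\in[0,2]$. Br\"and\'en \cite{B} disproved this for general matrices. His result does not decide the existence problem for a given kernel, such as the sine kernel $K(x,y)=\sin\pi(x-y)/\pi(x-y)$.

\begin{theorem}\label{sine}
The $\alpha$-determinantal process with the sine kernel exists for $\alpha=3/2$. There is $\delta'>0$ such that it does not exist for $0<|\alpha-3/2|<\delta'$.
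\end{theorem}

We do not determine the complete sets of admissible parameters. Our proof gives no explicit value for $\delta$, and we do not claim that $d=18$ is minimal.

We shall obtain Theorem \ref{main} from the fact that $R_\beta$, as a function of the roots of $Q$, solves the equations of Belavin, Polyakov and Zamolodchikov \cite{BPZ}. It is a half-plane correlation function in the sense of Cardy \cite{C}, and when the roots cluster it degenerates to a correlation function of Dotsenko--Fateev type \cite{DF}. The value $\beta=2/3$ corresponds to the central charge $1/2$, where the latter function is the squared modulus of a Pfaffian. We construct zeros of this Pfaffian at which the derivative in $\beta$ has either sign. The sign comes from a Virasoro vector of level three whose norm has a simple zero. Differentiation at a null vector is familiar from \cite{Z}, and the result is reminiscent of the unitarity theorem in \cite{FQS}. That theorem does not apply here, because $R_\beta\geq 0$ is only a pointwise condition.

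The plan of the paper is as follows. Section 2 collects the local theory of our differential equations, and Section 3 shows that $R_\beta$ satisfies them. The exponent $2/3$ is treated in Section 4. In Section 5 we derive expansions for nearby exponents, which lead to the gap in Section 6. Section 7 is devoted to point processes.

\section{Notation and Preliminaries}

Throughout, we put
\[ t=2-\beta,\qquad h=\tfrac34t-\tfrac12,\qquad t_0=\tfrac43,\qquad \Delta(z)=\prod_{j<k}(z_k-z_j).\]
The distributions $R_\beta$ are tempered and depend holomorphically on $\beta\in\mathbb C$. They are continuous functions for large real $\beta$, see \cite{Ga}. Moreover, $R_\beta$ is homogeneous of degree $1-(d+1)t$ and invariant under the usual action of $SL(2,\mathbb R)$ on $\mathcal P$. As $D_{d+1}(H)/H(x^{2d+2})\to D_d(H)$ for $H(x^{2d+2})\to\infty$, we have $W_{d+1}\subseteq W_d$.

For distinct $z_1,\dots,z_n\in\mathbb C$ we consider the system
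\begin{equation}\label{sysu}
\partial_j^2u+t\sum_{k\ne j}\frac{\partial_ju-\partial_ku}{z_j-z_k}=0\qquad(j=1,\dots,n).
\end{equation}
For $g=\Delta^{t/2}u$ it takes the form used in \cite{BPZ},
\begin{equation}\label{bpz}
\partial_j^2g=t\sum_{k\ne j}\Bigl(\frac{\partial_kg}{z_j-z_k}+\frac{h\,g}{(z_j-z_k)^2}\Bigr).
\end{equation}
Extend a local solution of \eqref{sysu} symmetrically to the permuted domains. Then \eqref{sysu} reads $T_j^2u=0$, with the commuting Dunkl operators $T_j=\partial_j+t\sum_{k\neq j}(z_j-z_k)^{-1}(1-s_{jk})$ of \cite{D}. As in \cite{O}, the functions $u_S=\prod_{j\in S}T_j\,u$, $S\subseteq\{1,\dots,n\}$, therefore solve the integrable Knizhnik--Zamolodchikov system
\begin{equation}\label{kz}
\partial_ju_S=t\sum_{k\ne j}\frac{u_{s_{jk}S}-u_S}{z_j-z_k}+\mathbf 1_{j\notin S}\,u_{S\cup\{j\}}.
\end{equation}
So solutions continue analytically along all paths, and holomorphic dependence on $t$ is preserved in this process. If the points $z_j$ with $j\in J$ are contracted by a common factor, then \eqref{kz} has a simple pole in this factor with residue
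\begin{equation}\label{res}
t\,\Omega_J,\qquad \Omega_J=\sum_{j<k,\ j,k\in J}(s_{jk}-1).
\end{equation}
The matrix $\Omega_J$ is symmetric, with eigenvalues $-l(|J|-l+1)$ for $0\le l\le|J|/2$.

\begin{lemma}\label{pair}
Let $2t\notin\mathbb Z$ and $\eta=z_1-z_2$. Near a point where only $z_1$ and $z_2$ coincide, each solution of \eqref{bpz} is a sum of two solutions
\[ \eta^{-2h}A+\eta^{t/2}B \]
with holomorphic $A$ and $B$. These are determined by their restrictions to $\eta=0$. The restriction of $A$ does not depend on $z_2$ and solves \eqref{bpz} in $z_3,\dots,z_n$. A corresponding decomposition holds if several disjoint pairs coincide.
\end{lemma}

\begin{proof}
The residue of \eqref{kz} has the nonresonant eigenvalues $0$ and $-2t$, and the eigenvectors for $-2t$ have $u_\emptyset=0$. Hence $u$ has the exponents $0$ and $1-2t$, which gives the decomposition. The indicial polynomial of \eqref{bpz} for $j=1$ is $(\lambda+2h)(\lambda-t/2)$. Its roots do not differ by an integer, so a summand with leading coefficient zero vanishes.

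Write $A=A_0(z_2)+\eta A_1(z_2)+\dots$. The equations for $j=1,2$ give
\[(2-2t)A_1=tA_0',\qquad (2-2t)(A_0'-A_1)=tA_0',\]
and thus $A_0'=0$. In the equations for $j\ge3$, the terms with $k=1,2$ now cancel to leading order.
\end{proof}

The next lemma will transfer expansions from irrational $t$ to the resonant value~$t_0$.

\begin{lemma}\label{uniform}
Let $\Omega$ be a diagonalizable matrix with integer eigenvalues. For small $r>0$, let $Y(r,t)$ be a solution of
\[ r\,\partial_rY=\bigl(t\Omega+rM(r,t)\bigr)Y\]
which is holomorphic in $t$ near $t_0$, and put $y=r^{\gamma(t)}\ell(r,t)Y$. Here $\gamma$ is real affine, and the matrix $M$ and the linear form $\ell$ are holomorphic near $(0,t_0)$. Suppose that for each irrational real $t$ near $t_0$,
\begin{equation}\label{exp}
y=\sum_{k=0}^{m-1}c_k(t)r^k+O(r^m)\qquad(r\to0).
\end{equation}
Then the $c_k$ extend holomorphically to a disc around $t_0$, and \eqref{exp} holds uniformly there. In particular, \eqref{exp} may be differentiated at $t_0$. All this is locally uniform in further holomorphic parameters.
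\end{lemma}

\begin{proof}
The system is nonresonant in a small punctured disc around $t_0$. There $y$ is a convergent series in the powers $r^{\gamma(t)+\lambda t+k}$, where $\lambda$ is an eigenvalue of $\Omega$ and $k\in\mathbb Z_+$, and its coefficients are holomorphic in $t$. For irrational $t$ these powers are distinct. By \eqref{exp} and the identity theorem, a power whose exponent is at most $m$ at $t_0$ can therefore occur only if this exponent is one of the constants $0,\dots,m$. So \eqref{exp} holds uniformly on a small circle around $t_0$. The maximum principle, applied successively to $y$, $(y-c_0)/r,\dots$, proves the assertion inside the circle.
\end{proof}

When we apply this to real-analytic functions of complex variables $b$, we treat $b$ and $\bar b$ as independent holomorphic parameters. The expansions may then also be differentiated with respect to them.

\section{Differential equations for the Riesz distributions}

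\begin{proposition}\label{pde}
With $\partial_i=\partial/\partial q_i$, and $q_i=0$ for $i>2d$, we have
\begin{equation}\label{coeff}
\sum_{i,j\ge0}(q_{i+1}q_{j+1}-q_0q_{i+j+2})\,\partial_i\partial_jR_\beta=t\sum_{i\ge0}(i+1)q_{i+2}\,\partial_iR_\beta .
\end{equation}
\end{proposition}

\begin{proof}
Put $UQ=(Q-Q(0))/x$. The operator on the left of \eqref{coeff} is formally symmetric, and the vector field on the right has divergence zero. After Laplace transformation, the claim thus says that
\[ \mathcal M(Q)=H(UQ)^2-q_0\sum_{i,j}q_{i+j+2}H(x^i)H(x^j)-tH\bigl((UQ)'\bigr)\]
has mean zero with respect to $D_d(H)^\beta e^{-H}R_\beta$. This mean is a polynomial in $\beta$. We may therefore assume that $\beta=k/2$ with $k\in\mathbb N$. Then $Q$ is a sum of $k$ independent copies of $p^2$, where $p$ is a Gaussian polynomial of degree at most $d$ with density proportional to $e^{-H(p^2)}$. For a linear map $C$ of trace zero, integration by parts gives
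\begin{equation}\label{ibp}
E\bigl[H(p\cdot Cp)\,F(p)\bigr]=\tfrac12E\bigl[\partial_{Cp}F(p)\bigr].
\end{equation}
This applies to all maps which lower the degree.

Let $u=Up$, $p_0=p(0)$ and $X=E\,H(u^2)$. Define $Vp(x)$ by applying $H$ in the variable $y$ to the divided difference $p[x,0,y]$, so that $Vp(0)=H(U^2p)$. For $Q=p^2$ we have
\[ UQ=pu+p_0u,\qquad (UQ)'=u^2+2pu',\]
and by the Leibniz rule for divided differences the double sum in $\mathcal M$ equals $H(u)^2+2H(p\,Vp)$. Hence $E\,H((UQ)')=X$, and the quadratic part of $\mathcal M(p^2)$ is
\[ H(pu)^2+2p_0H(u)H(pu)-2p_0^2H(p\,Vp).\]
By \eqref{ibp} its mean is $\frac12X+E\,H\bigl(u(0)u-p_0U^2p\bigr)$. As $u(0)u-p_0U^2p=u^2-p\,U^2p$, this equals $\frac32X$.

Each ordered pair of distinct copies contributes
\begin{equation}\label{cross}
\bigl(E\,p_0H(u)\bigr)^2-E\,p_0^2\cdot E\,H(u)^2 .
\end{equation}
In the scalar product $H(p\tilde p)$, write $p_0=\langle p,e\rangle$ and $H(Up)=\langle p,f\rangle$. Then
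\[\langle(U-U^*)p,\tilde p\rangle=\langle p,f\rangle\langle\tilde p,e\rangle-\langle p,e\rangle\langle\tilde p,f\rangle.\]
Since $\mathrm{tr}\,U^2=0$, comparison of Hilbert--Schmidt norms gives $|e|^2|f|^2-\langle e,f\rangle^2=\mathrm{tr}\,U^*U=2X$. The covariance of $p$ is half the identity, so \eqref{cross} equals $-X/2$. Altogether,
\[ E\,\mathcal M=kX\Bigl(\frac32-\frac{k-1}2-t\Bigr)=0.\qedhere\]
\end{proof}

By translation invariance, \eqref{coeff} also holds for the Taylor coefficients of $Q$ at any real point. The resulting equation is polynomial in this point. Near a polynomial with $2d$ simple roots we may hence substitute a root $z_j$ for it. The term with $q_0$ then drops out, and we have
\[ \frac{Q}{x-z_j}=-\frac{\partial Q}{\partial z_j},\qquad \Bigl(\frac Q{x-z_j}\Bigr)'=-\sum_{k\ne j}\frac1{z_j-z_k}\Bigl(\frac{\partial Q}{\partial z_j}-\frac{\partial Q}{\partial z_k}\Bigr).\]
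Thus $R_\beta$ solves \eqref{sysu} as a function of the $2d$ roots.

Let now $Q=q_{2d}\prod_{a=1}^d(x-z_a)(x-\bar z_a)$ with $q_{2d}>0$ and distinct $z_a$ in the upper half plane. In these variables the system is elliptic. We may therefore write
\begin{equation}\label{phi}
R_\beta(Q)=q_{2d}^{\,1-(d+1)t}\,|\Delta(z,\bar z)|^{-t/2}\prod_{a=1}^d|z_a-\bar z_a|^{-2h}\cdot\varphi_t(z)
\end{equation}
with a symmetric real-analytic function $\varphi_t$. In view of \eqref{kz}, it depends holomorphically on $t$.

\begin{definition}
Let $\mathcal E_d(t)$ be the space of real-analytic functions $\varphi$ of $d$ distinct points in the closed upper half plane such that $\prod_a|z_a-\bar z_a|^{-2h}\varphi$ solves \eqref{bpz} in the $2d$ variables $z_a,\bar z_a$.
\end{definition}

Let $2t\notin\mathbb Z$. By Lemma \ref{pair}, restriction to $z_d\in\mathbb R$ is an injective map $\mathcal E_d(t)\to\mathcal E_{d-1}(t)$. So each $\varphi\in\mathcal E_d(t)$ is constant on the real configurations and is determined by this \emph{boundary constant}.

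\begin{proposition}\label{inE}
If $2t\notin\mathbb Z$, then $\varphi_t\in\mathcal E_d(t)$.
\end{proposition}

\begin{proof}
Let $z_a$ approach the real axis and put $\eta=z_a-\bar z_a$. By Lemma \ref{pair}, $R_\beta=\eta^{1-2t}A+B$ with holomorphic $A$ and $B$. For large real $\beta$, the function $R_\beta$ is continuous and vanishes on the boundary of its support. Then $B=0$ for $\eta=0$, and so $B=0$. Since $B$ is obtained from $R_\beta$ by a spectral projection of the monodromy, it is holomorphic in $t\in\mathbb C\setminus\frac12\mathbb Z$. Hence it vanishes for all these $t$. This holds for each $a$, and the claim follows from $1-2t=-2h-t/2$.
\end{proof}

\section{The exponent $2/3$}

We first exclude contributions from polynomials with multiple roots.

\begin{proposition}\label{integrable}
If $\mathrm{Re}\,t<7/5$ and $2t\notin\mathbb Z$, then \eqref{phi}, extended by zero, is locally integrable and represents $R_\beta$ on all of $\mathcal P$.
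\end{proposition}

\begin{proof}
This is true for large real $\beta$. By analytic continuation, it suffices to find locally integrable majorants, locally uniformly in $t$. By invariance and homogeneity we may assume that $q_{2d}=1$ and that the roots are bounded.

We pass to the Fulton--MacPherson blow-up \cite{FM} of the space $\mathbb C^{2d}$ of roots. There the diagonals become a divisor with normal crossings. Its local equations $y_J=0$ are indexed by nested families of sets $J$ of colliding roots, and \eqref{kz} has logarithmic poles with the residues \eqref{res}. Put $\tau=7/5$ and $e_j=\lfloor j/2\rfloor(\lceil j/2\rceil+1)$. As $\Omega_J$ is symmetric, Gronwall's inequality in each $|y_J|$ shows that in sectors
\[ |u_S|\le C\prod_J|y_J|^{-\tau e_{|J|}}.\]
For $u=u_\emptyset$ and $|J|=2$, the exponent $-2\tau$ may be replaced by $1-2\tau$. Indeed, decompose $u$ with respect to these disjoint pairs as in Lemma \ref{pair}. Each summand is a linear combination of finitely many branches of $u$. It is also a product of powers $y_J^{0}$ or $y_J^{1-2t}$ with a function holomorphic in these $y_J$, to which we apply the maximum principle.

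Lebesgue measure on the monic polynomials comes from the form $\Delta\,dz_1\cdots dz_{2d}$, which vanishes to order $\binom j2+j-2$ along $y_J=0$ for $|J|=j$. On the real locus, each $y_J$ is real or belongs to a conjugate pair. In both cases the majorant is integrable, provided that the sum of its exponent and $(j-1)(j+2)/2$ is positive. For $j=2$ this sum is $3-2\tau>0$, and for $j=3$ it is $5-3\tau>0$. For $j\ge4$ we use $e_j\le j(j+2)/4$ and $\tau j<2(j-1)$.
\end{proof}

We next recall the free fermion. Let $\xi_p^*,\xi_p$ $(p\ge0)$ be the creation and annihilation operators on the fermionic Fock space, with vacuum $\mathbf 1$ and standard bilinear form. For $|b_1|<\dots<|b_n|$ put
\[ \psi(b)=\sum_{p\ge0}\bigl(b^p\xi_p^*+b^{-p-1}\xi_p\bigr),\qquad \Xi(b)=\psi(b_n)\cdots\psi(b_1)\mathbf 1.\]
By Wick's theorem the components of $\Xi$ are rational. For even $n$,
\[ P(b):=\langle\mathbf 1,\Xi(b)\rangle=\mathrm{Pf}\Bigl(\frac1{b_k-b_j}\Bigr)_{j,k}.\]
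This function is M\"obius covariant of weight $1/2$ and solves \eqref{bpz} for $t=t_0$, see \cite{BPZ}, \cite{KP}. The transpose of $\psi(b)$ is $b^{-1}\psi(1/b)$, and therefore
\begin{equation}\label{glue}
\langle\Xi(b),\Xi(b')\rangle=(b_1'\cdots b_n')^{-1}P(b_1,\dots,b_n,1/b_n',\dots,1/b_1').
\end{equation}

From now on we use the coordinates $b_a=(z_a-i)/(z_a+i)$ in the unit disc, in which $\bar z_a$ becomes $1/\bar b_a$. If $g(z,w)$ is M\"obius covariant of weight $h$ in all variables, then $\prod_a(w_a-z_a)^{2h}g(z,w)$ is M\"obius invariant, and may be computed in either set of coordinates.

\begin{proof}[Proof of Theorem \ref{main}(1)]
By \eqref{glue}, the function
\begin{equation}\label{f0}
f_{t_0}(b)=\prod_{a=1}^d(1-|b_a|^2)\cdot\langle\Xi(b),\Xi(\bar b)\rangle
\end{equation}
belongs to $\mathcal E_d(t_0)$ and has boundary constant $1$. It is positive, because the component of $\Xi(b)$ along $\xi_0^*\cdots\xi_{d-1}^*\mathbf 1$ is $\pm\Delta(b)$. By Proposition \ref{inE}, $\varphi_{t_0}$ is a multiple of $f_{t_0}$. The factor is positive by Proposition \ref{integrable}, since the Laplace transform of $R_{2/3}$ is positive.
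\end{proof}

For $t$ near $t_0$, we may now divide $\varphi_t$ by its boundary constant. This gives a family $f_t\in\mathcal E_d(t)$ which is holomorphic in $t$ and extends \eqref{f0}. For real $t$ near $t_0$,
\begin{equation}\label{nec}
2-t\in W_d\quad\Longrightarrow\quad f_t\ge0.
\end{equation}

\section{Expansions for clustering roots}

Let $t$ be irrational. For $s\geq1$, let $V_s$ be the irreducible Virasoro module with central charge and highest weight
\[ c=13-6t-6/t,\qquad h_s=(s^2-1)t/4-(s-1)/2.\]
We denote its highest weight vector by $v_s$ and normalize the invariant bilinear form by $\langle v_s,v_s\rangle=1$. Notice that $h_2=h$. We need the following facts, which go back to \cite{BPZ} and are proven in \cite{FZ} and \cite{KK}. For $s'=s\pm1\ge1$ there is a unique field $\phi_{s's}(b)$ from $V_s$ to $V_{s'}$ with
\[ [L_k,\phi_{s's}(b)]=\bigl(b^{k+1}\partial_b+(k+1)hb^k\bigr)\phi_{s's}(b),\qquad\langle v_{s'},\phi_{s's}(b)v_s\rangle=b^{h_{s'}-h_s-h}.\]
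Its transpose is $b^{-2h}\phi_{ss'}(1/b)$. For a path $\pi=(1=\pi_0,\pi_1,\dots,\pi_n)$ of positive integers with steps $\pm1$, put
\[ \Phi_\pi(b)=\phi_{\pi_n\pi_{n-1}}(b_n)\cdots\phi_{\pi_1\pi_0}(b_1)v_1 .\]
The components of $\Phi_\pi$ converge for $|b_1|<\dots<|b_n|$. The top component $\langle v_{\pi_n},\Phi_\pi\rangle$ is a translation invariant solution of \eqref{bpz}, and it is M\"obius covariant if $\pi_n=1$.

Finally, as functions of $x=bb'$, the $\langle\phi_{s\pm1,s}(b)v_s,\phi_{s\pm1,s}(b')v_s\rangle$ are the normalized Frobenius solutions at $0$ of a hypergeometric equation. Its exponents are $\gamma_+=(s-1)t/2$ and $\gamma_-=1-(s+1)t/2$ at $0$, further $-2h$ and $t/2$ at $1$, and $2h+\gamma_\pm$ at $\infty$. By Gauss's connection formula, their linear combination with the coefficients
\begin{equation}\label{nu}
\nu_{s+1,s}=\frac{\Gamma(2-2t)\,\Gamma(1-st)}{\Gamma(1-t)\,\Gamma(2-(s+1)t)},\qquad
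\nu_{s-1,s}=\frac{\Gamma(2-2t)\,\Gamma(st-1)}{\Gamma(1-t)\,\Gamma((s-1)t)}
\end{equation}
equals
\begin{equation}\label{gauss}
x^{\gamma_+}(1-x)^{-2h}\,{}_2F_1\bigl((s-1)t,1-t;2-2t;1-x\bigr).
\end{equation}
We have $\nu_{01}=0$, $\nu_{21}=1$ and $\nu_{12}=-1/(2\cos\pi t)$. Put $\nu_\pi=\prod_j\nu_{\pi_j\pi_{j-1}}$.

\begin{proposition}\label{blocks}
For irrational $t$ near $t_0$ and $|b_1|<\dots<|b_d|<1$,
\[ f_t(b)=\prod_{a=1}^d(1-|b_a|^2)^{2h}\sum_\pi\nu_\pi\langle\Phi_\pi(b),\Phi_\pi(\bar b)\rangle .\]
\end{proposition}

\begin{proof}
For $v,w\in V_s$ consider
\[ B(v,w)=(1-bb')^{2h}\sum_{s'=s\pm1}\nu_{s's}\langle\phi_{s's}(b)v,\phi_{s's}(b')w\rangle.\]
The commutation relations show that $B(L_{-k}v,w)-B(v,L_kw)$ is obtained from $B(v,w)$ by a first order operator with holomorphic coefficients near $bb'=1$. Its vector field is tangent to $bb'=1$, and its term of order zero vanishes there. Starting from \eqref{gauss}, we see by induction on the levels that $B(v,w)$ is holomorphic at $bb'=1$, with value $\langle v,w\rangle$.

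By transposition, the sum in the proposition is $\prod_a\bar b_a^{-2h}$ times a M\"obius covariant solution of \eqref{bpz} at the points $b_a,1/\bar b_a$. Its expansion over the levels of the modules $V_{\pi_{d-1}}$ is its Frobenius expansion for small $b_1,\dots,b_{d-1}$. By \eqref{kz}, this converges uniformly while $(b_d,\bar b_d)$, regarded as independent variables, run around $b_d\bar b_d=1$. We may thus apply the first step term by term. Hence the right side is analytic across $|b_d|=1$, and its boundary value is the same expression for $d-1$ points. The claim now follows by induction from Lemma \ref{pair}.
\end{proof}

For $n$ points, let $s=1$ if $n$ is even and $s=2$ if $n$ is odd, and put
\[ G_t(b)=\sum_{\pi_n=s}\nu_\pi\,|\langle v_s,\Phi_\pi(b)\rangle|^2 .\]
By Proposition \ref{blocks} with $d=n$,
\begin{equation}\label{cluster}
f_t(rb)=r^{2(h_s-nh)}\bigl(G_t(b)+O(r)\bigr).
\end{equation}
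We apply Lemma \ref{uniform} to the configuration $(r^2b,1/\bar b)$. It shows that $G_t$ extends holomorphically to $t$ near $t_0$, and that \eqref{cluster} remains valid there. The function $G_t$ is symmetric, translation invariant and real-analytic on all configurations, and it solves \eqref{bpz} in $b$ as well as in $\bar b$. So Lemma \ref{uniform} also applies to $G_t$ and its derivatives when some of the points are contracted. For odd $n$ we put $m_p(b)=\langle\xi_p^*\mathbf 1,\Xi(b)\rangle$. Then \eqref{f0} gives
\begin{equation}\label{G0}
G_{t_0}=|P|^2\quad(n\text{ even}),\qquad G_{t_0}=|m_0|^2\quad(n\text{ odd}).
\end{equation}

In $V_2$ we have $L_{-1}^2v_2=tL_{-2}v_2$. The levels up to three have an orthogonal basis which consists of the $L_{-1}^pv_2$, $p\le3$, of squared norm $n_p=p!\,(2h)_p$, and of
\[ \chi=(L_{-3}-\kappa L_{-1}^3)v_2,\qquad\kappa=\frac2{3t(h+1)}.\]
Indeed $L_1\chi=0$. The squared norm $N(t)=\langle\chi,\chi\rangle=6h+2c-24h\kappa$ satisfies
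\begin{equation}\label{norm}
N(t_0)=0,\qquad N'(t_0)=-7/4.
\end{equation}
Let $\mathcal L_k=\sum_a\bigl(b_a^{k+1}\partial_{b_a}+(k+1)hb_a^k\bigr)$, so that $\langle L_{-k}v,\Phi_\pi\rangle=\mathcal L_k\langle v,\Phi_\pi\rangle$ for $k\ge-1$. For odd $n$, the components belonging to our basis are then given by
\[ A_{pq}=\mathcal L_1^p\bar{\mathcal L}_1^qG_t\qquad\text{and}\qquad A_\chi=\mathcal D_tG_t,\quad\text{where }\mathcal D_t=\mathcal L_3-\kappa\mathcal L_1^3 .\]
In the Fock space, $L_{-1}^p\xi_0^*\mathbf 1=p!\,\xi_p^*\mathbf 1$ and $L_{-3}\xi_0^*\mathbf 1=2\xi_3^*\mathbf 1$. As $\kappa=1/3$ at $t_0$, we obtain $\mathcal D_{t_0}m_0=0$ and
\begin{equation}\label{A0}
A_{pq}=p!\,q!\,m_p\bar m_q,\qquad A_\chi=0\qquad(t=t_0).
\end{equation}
Our main object is the derivative
\[ \Theta(b)=\partial_tA_\chi(b)\big|_{t=t_0}.\]
It is symmetric, and it is translation invariant because $L_1\chi=0$.

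\begin{proposition}\label{ope}
The following holds for complex $\rho\to0$, locally uniformly in the other variables.
\begin{enumerate}
\item[\rm(1)] Let $e$ consist of three distinct points, and $w$ of an even number of distinct nonzero points. Then, with $\partial$ acting on the first variable,
\[ |\rho|^2\,\Theta(\rho e,w)=\sum_{p+q\le2}\frac{m_p(e)\overline{m_q(e)}}{p!\,q!}\,\rho^p\bar\rho^q\,\partial^p\bar\partial^q\Theta(0,w)+O(|\rho|^3).\]
\item[\rm(2)] Let $b$ consist of an odd number $n$ of distinct nonzero points. If $m_0(b)=m_1(b)=0$ and $P(\rho b,1/b)=0$, then
\[ \partial_tG_t(\rho b,1/b)\big|_{t=t_0}=|\rho|^{1-n}\prod_a|b_a|^2\cdot\Bigl(-\frac87\,\mathrm{Re}\bigl(\rho^3\Theta(b)^2\bigr)+O(|\rho|^4)\Bigr).\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t$ be irrational, and cut all paths after the contracted points. The intermediate module is $V_s$ with even $s$. The terms with $s\ge4$ are smaller by a factor $O(|\rho|^{2(h_4-h)})$, where $2(h_4-h)$ is close to $6$. For $s=2$ we insert the above basis.

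(1) Since $\phi_{21}(\zeta)v_1=e^{\zeta L_{-1}}v_2$, we obtain
\[ |\rho|^{4h}A_\chi(\rho e,w)=\sum_{p+q\le2}\frac{A_{pq}(e)}{n_pn_q}\,\rho^p\bar\rho^q\,\partial^p\bar\partial^qA_\chi(0,w)+O(|\rho|^3).\]
By Lemma \ref{uniform} with $r=|\rho|$, we may differentiate at $t_0$. Now use \eqref{A0}.

(2) We transpose the fields at the points $1/b_a$. Reversal of a path from $1$ to $2$ multiplies its weight by $\nu_{12}$. Hence
\begin{multline*}
\frac{|\rho|^{2(n-1)h}\,G_t(\rho b,1/b)}{\nu_{12}\prod_a|b_a|^{4h}}\\
=\sum_{p+q\le3}\frac{A_{pq}(b)^2}{n_pn_q}\,\rho^p\bar\rho^q+\frac{2\,\mathrm{Re}\bigl(\rho^3A_\chi(b)^2\bigr)}{N(t)}+O(|\rho|^4).
\end{multline*}
Again we may differentiate at $t_0$, where $\nu_{12}=1$ and $G_{t_0}(\rho b,1/b)=0$. In the sum we have $\min(p,q)\le1$, so by \eqref{A0} each term has a double zero at $t_0$. The derivative of the next term is found from \eqref{norm}.
\end{proof}

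\section{The gap around $2/3$}

In order to use Proposition \ref{ope}(2), we need a configuration at which the first three $m_p$ vanish while $\Theta$ does not. We shall construct it from three small triangles.

\begin{lemma}\label{nine}
There is a configuration $b$ of nine distinct nonzero points with
\[ m_0(b)=m_1(b)=m_2(b)=0,\qquad\Theta(b)\ne0,\]
at which the differentials of $m_0,m_1,m_2$ are linearly independent.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi i/3}$ and $e^0=(1,\omega,\omega^2)$. For functions $F$ of three points $b_0,b_1,b_2$ and $a\in\mathbb C^3$, put
\[ \mathcal A_aF=\prod_{j=0}^2(a_j+b_j\partial_{b_j})F\,\Big|_{b=e^0}.\]
We denote by $\bar{\mathcal A}_a$ the conjugate operator in the variables $\bar b_j$. We first show that the three-point functions have the required properties after application of these operators, for
\[ a^*=(\theta,\theta,\theta),\qquad\theta=\frac12+\frac{\sqrt{15}}6\,i,\qquad\theta^2-\theta+\frac23=0 .\]

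\emph{Step 1.} For three points we have $m_p=-\sum b_j^p/(b_k-b_l)$, summed over the cyclic permutations $(j,k,l)$ of $(0,1,2)$. With $\zeta=1/(1-\omega)=\frac12+\frac{\sqrt3}6i$, this gives
\[ \mathcal A_am_p=-\sum\frac{(a_j+p)\,\omega^{jp}}{\omega^k-\omega^l}\,C_j,\qquad C_j=a_ka_l-\bar\zeta a_k-\zeta a_l+\frac23 .\]
All $C_j$ vanish at $a^*$. Their Jacobian there is $(\theta-\zeta)^3+(\theta-\bar\zeta)^3$, which is nonzero because $\theta-\zeta$ and $\theta-\bar\zeta$ lie on the positive imaginary axis. The matrix $((\theta+p)\omega^{jp})_{0\le p,j\le2}$ is invertible. So $a^*$ is a nondegenerate zero of $(\mathcal A_am_p)_{p\le2}$.

\emph{Step 2.} We claim that $\mathcal A_{a^*}\bar{\mathcal A}_{a^*}\Theta\neq0$. For three points,
\[ G_t=\nu_{12}|F_1|^2+\nu_{23}\nu_{32}|F_3|^2,\qquad F_s=\langle v_2,\Phi_{(1,2,s,2)}\rangle .\]
The $F_s$ are normalized Frobenius solutions with exponent difference $2t-1$, so they are holomorphic at $t_0$. There $F_1=m_0$, and $\nu_{23}\nu_{32}$ has a simple zero by \eqref{nu}. It follows that, at $t=t_0$,
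\[ \Theta=Z\cdot\bar m_0+C\,(\mathcal D_{t_0}F_3)\,\bar F_3\]
with a holomorphic function $Z$ and a constant $C\ne0$. By Step 1, it remains to check that $\mathcal A_{a^*}F_3$ and $\mathcal A_{a^*}\mathcal D_{t_0}F_3$ are nonzero.

The functions $m_0$ and $F_3$ span the translation invariant solutions of \eqref{bpz} of degree $-1$. Put
\[\lambda=\frac13\sum_j\omega^{-j}b_j,\qquad \mu=\frac13\sum_j\omega^jb_j,\qquad y=\mu^3/\lambda^3.\]
Then these solutions are $\lambda^{-1}$ times the solutions of the hypergeometric equation in $y$ with the exponents $0,\frac13$ at $0$, further $-1,\frac23$ at $1$, and $\frac13,\frac23$ at $\infty$. As $m_0(e^0)=0$, the function $F_3$ is, modulo $m_0$, a nonzero multiple of
\[ F=\lambda^{-1}(1-y)^{2/3}\,{}_2F_1\bigl(1,\tfrac43;\tfrac23;y\bigr)=\lambda^{-1}\bigl(1+\tfrac43y+\dots\bigr).\]
For $b_j=\omega^j(1+x_j)$ we have $\lambda=1+\frac13\sum x_j$ and $\mu=\frac13\sum\omega^{2j}x_j$. Therefore
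\[ \mathcal A_{a^*}F=\theta^3-\theta^2+\tfrac23\theta+\tfrac2{27}=\tfrac2{27}.\]

Near each diagonal, $F_3$ is congruent modulo $m_0$ to a solution with exponent $2/3$. The operator $\mathcal D_{t_0}$ annihilates $m_0$, and its vector fields are tangent to the diagonals. Hence $\Delta^{-2/3}\mathcal D_{t_0}F_3$ is single-valued and extends holomorphically to $\mathbb C^3$. Being homogeneous of degree zero, it is constant. For $b_0,b_1\to0$ we have $F_3\sim(b_1-b_0)^{2/3}b_2^{-5/3}$, and to leading order $\mathcal D_{t_0}$ acts on $b_2$ only. So the constant is
\[ \tfrac13-\tfrac13\cdot\bigl(-\tfrac23\bigr)\cdot\tfrac13\cdot\tfrac43=\tfrac{35}{81}.\]
Finally, $\Delta^{2/3}$ is a nonzero multiple of $\lambda^2(1-y)^{2/3}$, and
\[ \mathcal A_{a^*}\bigl(\lambda^2(1-y)^{2/3}\bigr)=\theta^3+2\theta^2+\tfrac23\theta-\tfrac4{27}=3\theta^2-\tfrac4{27}\ne0 .\]

\emph{Step 3.} We have $m_0(e^0)=0$ and $\mathcal L_1m_0(e^0)=m_1(e^0)\ne0$. So there is a holomorphic family of triples $e(\sigma)$ with $e(0)=e^0$ and $m_0(e(\sigma))=\sigma\,m_1(e(\sigma))$. In a given configuration, replace a point $b_j\ne0$ by the triple $b_j\bigl(1+r\,e(ra_j)\bigr)$ and let $r\to0$. By Proposition \ref{ope}(1) and translation invariance, $\Theta$ tends to a positive multiple of
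\[ (a_j+b_j\partial_{b_j})(\bar a_j+\bar b_j\partial_{\bar b_j})\,\Theta .\]
Further, we have
\[\Xi(\rho e)=\rho^{-1}\bigl(m_0(e)\xi_0^*\mathbf 1+\rho\,m_1(e)\xi_1^*\mathbf 1+O(\rho^2)\bigr).\]
So the Pfaffian $P(b,x)=\sum_pm_p(b)x^{-p-1}$, and with it each $m_p$, tends to a fixed nonzero multiple of its image under $a_j+b_j\partial_{b_j}$. These limits are locally uniform, together with all derivatives.

We perform this replacement at the three points of $e^0$, with $r_2\ll r_1\ll r_0\ll1$. This gives configurations $b(a)$ of nine points. Up to nonzero constant factors, $m_p(b(a))$ for $p\le2$ and $\Theta(b(a))$ are arbitrarily close to $\mathcal A_am_p$ and $\mathcal A_a\bar{\mathcal A}_a\Theta$, uniformly for $a$ near $a^*$. The nondegenerate zero of Step 1 persists under this holomorphic perturbation, and $\Theta\ne0$ there by Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
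In view of part (1) and $W_{d+1}\subseteq W_d$, we may assume that $d=18$. By Lemma \ref{nine} there is a holomorphic curve $b(\sigma)$ with $(m_0,m_1,m_2)=(0,0,\sigma)$ and $\Theta(b(0))\ne0$. Along this curve, expansion by levels gives
\[ \langle\Xi(\rho b),\Xi(b)\rangle=\rho^{-4}\bigl(m_0^2+\rho\,m_1^2+\rho^2m_2^2+O(\rho^3)\bigr)=\rho^{-2}\bigl(\sigma^2+O(\rho)\bigr).\]
By Rouch\'e's theorem and \eqref{glue}, for each small $\rho\neq0$ there is $\sigma=O(|\rho|^{1/2})$ such that the $18$ points $w(\rho)=(\rho b(\sigma),1/b(\sigma))$ form a zero of $P$. By Proposition \ref{ope}(2), the derivative $\partial_tG_t(w(\rho))$ at $t_0$ is a positive multiple of
\[ -\mathrm{Re}\bigl(\rho^3\,\Theta(b(0))^2\bigr)+o(|\rho|^3).\]
This takes both signs, depending on the argument of $\rho$. In view of \eqref{G0}, we thus find two fixed configurations $w^\pm$ with
\[ G_{t_0}(w^\pm)=0,\qquad\pm\,\partial_tG_t(w^\pm)\big|_{t=t_0}>0 .\]
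For each real $t\ne t_0$ close to $t_0$, one of the numbers $G_t(w^\pm)$ is negative. By \eqref{cluster}, $f_t$ then takes negative values, and \eqref{nec} shows that $2-t\notin W_{18}$.
\end{proof}

\section{$\alpha$-determinantal processes with the sine kernel}

Put $\alpha=1/\beta$. Let $B$ be a positive invertible operator which differs from the identity by a trace class operator, and let $k_1,\dots,k_n$ be vectors. We shall use the formula
\begin{equation}\label{vj}
(-1)^n\partial_{w_1}\cdots\partial_{w_n}\det\Bigl(B+\sum_iw_ik_ik_i^*\Bigr)^{-\beta}\Big|_{w=0}
=\frac{\beta^n}{(\det B)^{\beta}}\,{\det}_\alpha\bigl(\langle k_i,B^{-1}k_j\rangle\bigr),
\end{equation}
see \cite{V} and \cite{ST}.

\begin{proof}[Proof of Theorem \ref{sine}]
Let first $\beta=2/3$. Let $H$ be integration against the Chebyshev weight, and let $K_d$ be its Christoffel--Darboux kernel for the polynomials of degree at most $d$. By Theorem \ref{main}(1), $D_d(H)^\beta e^{-H}R_\beta$ is the law of a random nonnegative polynomial $Q$, and
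\[ E\,e^{-\sum_iw_iQ(x_i)}=\det\bigl(\delta_{ij}+K_d(x_i,x_j)w_j\bigr)^{-\beta}.\]
In the bulk scaling, $K_d$ tends to the sine kernel $K$. We thus obtain a nonnegative random field $Z$ on $\mathbb R$ with the same Laplace transforms, where $K_d$ is replaced by $K$. By \eqref{vj}, $E\prod_iZ(x_i)=\beta^n\det_\alpha(K(x_i,x_j))$. In particular, $Z$ is continuous in mean square and has a measurable version. The Poisson process with the random intensity $\alpha Z(x)\,dx$ has the required correlation functions.

Conversely, suppose that the process exists for some $\alpha>0$. By Theorem \ref{main}(2), it suffices to show that $\beta\in W_d$ for all $d$. By continuity, $\det_\alpha(K(x_i,x_j))\ge0$ for all choices of points. Write $K(x,y)=\langle k_x,k_y\rangle$ in the Paley--Wiener space, and put $T_\mu=\int k_xk_x^*\,d\mu(x)$. Lebesgue measure gives the identity operator.

If $\mu\geq0$ is finite and $\|T_\mu\|<1$, then
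\[ \det(1-T_\mu)^{-\beta}=\sum_{n\geq0}\frac{\beta^n}{n!}\int{\det}_\alpha\bigl(K(x_i,x_j)\bigr)\,d\mu^{\otimes n}.\]
We add small point masses to $\mu$ and differentiate. By \eqref{vj}, this gives
\begin{equation}\label{pos}
{\det}_\alpha\bigl(\langle k_{x_i},B^{-1}k_{x_j}\rangle\bigr)\ge0\qquad\text{for all }x_1,\dots,x_n
\end{equation}
with $B=1-T_\mu$. Let $g\ge0$ be bounded with compact support. For small $\varepsilon>0$ and large $L$, we may choose for $\mu$ the density $(1-\varepsilon)\mathbf 1_{[-L,L]}-\varepsilon g$. Then $B\ge\varepsilon$, and $B$ tends strongly to $\varepsilon(1+T_g)$ as $L\to\infty$. Hence \eqref{pos} holds for $B=1+T_g$. By approximation, it also holds for $B=1+\sum_iw_ik_{x_i}k_{x_i}^*$ with arbitrary $w_i\ge0$. In view of \eqref{vj}, this means that
\[ w\longmapsto\Bigl(\sum_S\det\bigl(K(x_i,x_j)\bigr)_{i,j\in S}\prod_{i\in S}w_i\Bigr)^{-\beta}\]
is completely monotone on the positive orthant.

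Now fix $2d+1$ distinct points $x_i$. Replace $x_i$ by $\eta x_i$ and $w_i$ by $\eta^{-2d-1}w_i$, and let $\eta\downarrow0$. The derivatives of $k_x$ at $0$ are linearly independent. So a term with $|S|=k$ is asymptotic to $c_k\,\eta^{k(k-2d-2)}\Delta(x_S)^2\prod_{i\in S}w_i$ with $c_k>0$. The terms with $k=d+1$ dominate, and by the Cauchy--Binet formula their sum is proportional to $D_d(\sum_iw_i\delta_{x_i})$. Hence the power $-\beta$ of this polynomial is completely monotone in $w$. As the $\delta_{x_i}$ form a basis of $\mathcal P^*$, Bernstein's theorem and the uniqueness of the Laplace transform show that $R_\beta$ is a positive measure.
\end{proof}

\end{document}
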